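\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\id}{id}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ot}{\otimes}
\newcommand{\vare}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Frobenius algebras and Knudsen's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knudsen's stabilisation of pointed curves depends on a lemma about the ideal
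of a section through a node. Ile extended the lemma to all one-dimensional
Gorenstein singularities. We prove Ile's theorem by linear algebra. After
completion the local ring of the family is a Frobenius algebra over a power
series ring $S[[t]]$, and the inclusion of the ideal is a map of free
$S[[t]]$-modules with matrix $\diag(t,1,\dots,1)$. Dualising the ideal amounts
to transposing this matrix. We need no cohomology-and-base-change theory,
local duality or deformation theory. As an application we show that
stabilisation is flat for all such families.
\end{abstract}
\maketitle

\section{Introduction}
When a section of a family of stable curves runs into a node, F.\,F.~Knudsen
\cite{knu:83} modifies the family by taking $\Proj\Sym I^{*}$, where $I^{*}$
is the dual of the ideal $I$ of the section. For this to work, the formation
of $I^{*}$ must commute with base change, and $I^{*}$ modulo the structure
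sheaf must be a line bundle on the base. Both facts are supplied by his lemma
\cite[2.2]{knu:83}, the first through a property which he called stable
reflexivity. R.~Ile \cite[Theorem 6.1]{ile:14} proved the lemma for every flat
pointed local algebra $S\to R\to S$ of noetherian rings whose closed fibre is
Gorenstein of dimension $1$. In this article we give a simpler proof of all
four parts of Ile's theorem, under the same hypotheses; see Theorem
\ref{thm.main}.

Knudsen's argument for nodes, written out in \cite{knu:12}, constructs a hull
for the deformations of a pointed node and then computes with a matrix
factorisation. Ile works on the closed fibre with local duality and lifts the
conclusions to the family. The lifting rests on the base change theorem of
A.~Ogus and G.~Bergman \cite{ogu/ber:72}, a change of rings spectral sequence,
and a study of the transpose of a module under base change
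\cite[2.2, 2.7, 2.8, 3.5]{ile:14}.

Our proof projects the family to a line instead. One may assume that $R$ is
complete. Let $T=S[[t]]$ act on $R$ through an element of $I$ which is a
non-zero divisor on the closed fibre. Proposition \ref{prop.basis} shows that
$R$ and $I$ are finite free $T$-modules, that the inclusion $I\subseteq R$ has
matrix $\diag(t,1,\dots,1)$, and that $R$ is a Frobenius algebra over $T$. The
last property means that duals over $R$ can be computed over $T$ (Lemma
\ref{lem.frob}). Then $I$ is stably reflexive because it is $T$-free, and
$I^{*}/R\cong T/tT=S$ because it is the cokernel of the transposed matrix. The
other two parts of the theorem take a few lines each. The only results we
quote are the textbook facts in Section \ref{sec.facts}.

The ingredients are classical, and what we contribute is their use for this
theorem. Proposition \ref{prop.basis} is a relative Noether normalisation,
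combined with the description of a canonical module as $\Hom_{T}(R,T)$;
cf.~\cite[3.3.7]{bru/her:98}. Lemma \ref{lem.frob} is a version with
coefficients of the transfer of total reflexivity along a Frobenius extension.
For this see X.-W.~Chen \cite{che:13}, who uses the same adjunction and traces
the idea to Auslander and Buchweitz. Knudsen also descends from the completion,
and he observes that his model of the node is free of rank $2$ over a power
series ring \cite[\S\S2--4]{knu:12}. Ile uses a non-zero divisor and the socle
of the quotient to produce a generator of $I^{*}/R$.

In the last section we deduce that $\Sym_{R}I^{*}$ is $S$-flat. Flatness of
stabilisation was obtained from explicit equations for nodes in
\cite{knu:83,knu:12} and for plane curve singularities in \cite[6.11]{ile:14}.
Proposition \ref{prop.stab} has no restriction on the embedding dimension. The
approximation and versality theorems of \cite{ile:14} are neither used nor
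reproved here.

\section{Preliminaries}
Rings are commutative with $1$, and $\m_{R}$ is the maximal ideal of a local
ring $R$. For an $R$-module $M$ we put $M^{*}=\Hom_{R}(M,R)$. It is
\emph{reflexive} if the evaluation map $M\to M^{**}$ is bijective.

\subsection{Stably reflexive modules}
\begin{defn}\label{def.stab}
Let $h\colon S\to R$ be a flat map of noetherian rings. A finite $R$-module
$M$ is \emph{stably reflexive with respect to $h$} if it is reflexive and the
following hold for $L=M$, for $L=M^{*}$, and for all $S$-modules $N$.
\begin{enumerate}
\item[(a)] The exchange map $L^{*}\ot_{S}N\to\Hom_{R}(L,R\ot_{S}N)$, which
sends $\phi\ot n$ to $l\mapsto\phi(l)\ot n$, is bijective.
\item[(b)] $\Ext^{i}_{R}(L,R\ot_{S}N)=0$ for all $i>0$.
\end{enumerate}
\end{defn}

\begin{rem}\label{rem.defs}
This is Knudsen's definition \cite[Appendix, Theorem 2]{knu:83}, with his
condition $M\ot_{S}N\cong\Hom_{R}(M^{*},R\ot_{S}N)$ split into reflexivity and
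(a) for $M^{*}$. Ile's definition \cite[3.4]{ile:14} is fibrewise. For a local
map $h$ and $k=S/\m_{S}$ it asks that $M$ be $S$-flat and that
$M_{0}=M\ot_{S}k$ be a reflexive module over $A=R\ot_{S}k$ with
$\Ext^{i}_{A}(M_{0},A)=0=\Ext^{i}_{A}(M_{0}^{*},A)$ for $i>0$. Ile proves that
the two definitions agree. We will not use this, since we verify both.
\end{rem}

\subsection{Standard facts}\label{sec.facts}
All rings in this list are noetherian and local.
\begin{enumerate}
\item[(F1)] Let $T$ be complete and let $M$ be a $T$-module with
$\bigcap_{n}\m_{T}^{n}M=0$. Finitely many elements which span $M/\m_{T}M$
generate $M$ \cite[8.4]{mat:86}.
\item[(F2)] The completion $\hat{R}$ is faithfully flat over $R$. For $M$
finite, $\hat{M}=M\ot_{R}\hat{R}$ and
$\Ext^{i}_{R}(M,-)\ot_{R}\hat{R}\cong\Ext^{i}_{\hat{R}}(\hat{M},-\ot_{R}\hat{R})$
for all $i\geq0$. If $S\to R$ is flat and local, so is $\hat{S}\to\hat{R}$
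\cite[\S\S7--8, 22.4]{mat:86}.
\item[(F3)] A Gorenstein ring $A$ is Cohen-Macaulay. Its completion is
Gorenstein, and so is $A/xA$ for a non-zero divisor $x\in\m_{A}$. An artinian
Gorenstein ring has a smallest non-zero ideal, the socle
\cite[3.1.19, 3.2.10]{bru/her:98}.
\end{enumerate}

\subsection{Frobenius algebras}
A $T$-algebra $R$ is \emph{Frobenius} if it is finite and free as a $T$-module
and there is a $T$-linear map $\lambda\colon R\to T$ such that the bilinear
form $(r,r')\mapsto\lambda(rr')$ is perfect. We write $M^{\vee}=\Hom_{T}(M,T)$.

\begin{lem}\label{lem.frob}
Let $S\to T$ be a flat map of noetherian rings, $(R,\lambda)$ a Frobenius
$T$-algebra and $M$ an $R$-module.
\begin{enumerate}
\item[(i)] The map $M^{*}\to M^{\vee}$, $\phi\mapsto\lambda\phi$, is an
isomorphism, natural in $M$.
\item[(ii)] If $M$ is finite and free over $T$, then $M$ is stably reflexive
with respect to $S\to R$.
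\end{enumerate}
\end{lem}
\begin{proof}
(i) For a $T$-module $W$ the perfect form gives an isomorphism of $R$-modules
$R\ot_{T}W\cong R^{\vee}\ot_{T}W\cong\Hom_{T}(R,W)$. By adjunction we get
\begin{equation}\label{eq.adj}
\Hom_{R}(M,R\ot_{T}W)\cong\Hom_{T}(M,W),\qquad
\phi\mapsto(\lambda\ot\id_{W})\phi.
\end{equation}
Take $W=T$.

(ii) By (i), $M^{*}$ is finite and free over $T$ as well. The isomorphism
$M^{**}\cong(M^{*})^{\vee}\cong M^{\vee\vee}$ takes evaluation at $m$ to
evaluation at $m$, so $M$ is reflexive. Let $L$ be $M$ or $M^{*}$, and put
$W=T\ot_{S}N$. Then \eqref{eq.adj} identifies the exchange map with the
natural map $L^{\vee}\ot_{T}W\to\Hom_{T}(L,W)$, which is bijective since $L$ is
finite and free over $T$. An $R$-free resolution of $L$ is also a $T$-free
resolution, so \eqref{eq.adj} gives
$\Ext^{i}_{R}(L,R\ot_{S}N)\cong\Ext^{i}_{T}(L,W)=0$ for $i>0$.
\end{proof}

\section{Knudsen's lemma for Gorenstein singularities}\label{sec.main}
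From now on $h\colon S\to R$ is a flat local map of noetherian local rings,
$k=S/\m_{S}$, and the closed fibre $A=R\ot_{S}k$ is Gorenstein of dimension
$1$. We fix an $S$-algebra map $p\colon R\to S$ with kernel $I$.

Since $R=S\oplus I$ as $S$-modules, $I$ is $S$-flat and $I\ot_{S}k=\m_{A}$.
By (F3) we can therefore fix an element $x\in I$ whose image in $A$ is a
non-zero divisor.

\begin{prop}\label{prop.basis}
Suppose $S$ and $R$ are complete. Make $R$ an algebra over $T=S[[t]]$ by
$t\mapsto x$.
\begin{enumerate}
\item[(i)] There is a $T$-basis $1,e_{1},\dots,e_{n}$ of $R$ such that
$x,e_{1},\dots,e_{n}$ is a $T$-basis of $I$.
\item[(ii)] The $T$-algebra $R$ is Frobenius.
\end{enumerate}
\end{prop}
\begin{proof}
The $k$-algebra $B=R/\m_{T}R=A/xA$ is artinian and Gorenstein with residue
field $k$.

(i) Lift a $k$-basis of $\m_{B}$ to elements $e_{1},\dots,e_{n}$ of $I$ and
put $e_{0}=1$. The map $\psi\colon T^{n+1}\to R$ given by the $e_{i}$ is
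surjective by (F1). Its reduction $\psi\ot_{S}k\colon k[[t]]^{n+1}\to A$ is
injective. Indeed, as $x$ is a non-zero divisor in $A$, a non-trivial relation
could be divided by the largest power of $t$ dividing all its coefficients,
and would then give a non-trivial relation among the $e_{i}$ in $B$. Since $R$
is $S$-flat it follows that $(\ker\psi)\ot_{S}k=0$. Thus the finite $T$-module
$\ker\psi$ vanishes by Nakayama's lemma. Finally
$p(\sum a_{i}e_{i})=a_{0}(0)$ for $a_{i}\in T$, so
$te_{0},e_{1},\dots,e_{n}$ is a basis of $I$.

(ii) Choose a $k$-linear map $\lambda_{0}\colon B\to k$ which is non-zero on
the socle. The radical of the form $\lambda_{0}(bb')$ is an ideal of $B$ which
does not contain the socle, hence it is zero. Use the basis to lift
$\lambda_{0}$ to a $T$-linear map $\lambda\colon R\to T$. Then
$\det(\lambda(e_{i}e_{j}))$ is non-zero modulo $\m_{T}$, and so it is a unit.
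\end{proof}

\begin{thm}[{Ile \cite[6.1]{ile:14}}]\label{thm.main}
Let $S\to R\to S$ be as at the beginning of this section, not necessarily
complete, and let $K(R)$ be the total ring of fractions of $R$.
\begin{enumerate}
\item[(i)] The ideal $I$ is stably reflexive with respect to $h$, both in
Knudsen's and in Ile's sense.
\item[(ii)] There is an isomorphism of $R$-modules $I^{*}/R\cong S$.
\item[(iii)] Multiplication identifies
$J=\{\gamma\in K(R)\mid\gamma I\subseteq R\}$ with $I^{*}$.
\item[(iv)] If $A$ is regular, the pairing $\m_{A}\ot_{A}\m_{A}^{*}\to A$ is
surjective and $\dim_{k}\m_{A}^{*}\ot_{A}k=1$. Otherwise its image is $\m_{A}$
and $\dim_{k}\m_{A}^{*}\ot_{A}k=2$.
\end{enumerate}
\end{thm}
\begin{proof}
By (F2) and (F3) the completion $\hat{S}\to\hat{R}\to\hat{S}$ satisfies the
same hypotheses, with ideal $\hat{I}$ and the same $x$. We apply Proposition
\ref{prop.basis} to it, with $T=\hat{S}[[t]]$. Since $\hat{R}$ is $T$-free,
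$x$ is a non-zero divisor in $R\subseteq\hat{R}$. In particular the
restriction map $R=R^{*}\to I^{*}$ is injective. Note also that
\begin{equation}\label{eq.sym}
u\,\phi(v)=\phi(u)\,v\qquad\text{for all }\phi\in I^{*}\text{ and }u,v\in I.
\end{equation}

(i) As $\hat{I}$ is finite and free over $T$, it is stably reflexive with
respect to $\hat{S}\to\hat{R}$ by Lemma \ref{lem.frob} (ii). By (F2) the
functor $-\ot_{R}\hat{R}$ takes the maps and the $\Ext$-modules of Definition
\ref{def.stab} for $I$ and $N$ to those for $\hat{I}$ and $\hat{S}\ot_{S}N$.
Faithful flatness gives Knudsen's conditions for $I$. The same result for
$k\to A\to k$, with $N=k$, gives Ile's conditions on the fibre $\m_{A}$ of the
$S$-flat module $I$.

(ii) By \eqref{eq.sym} the finite $R$-module $Q=I^{*}/R$ is annihilated by
$I$, so it is a finite module over $R/I=S$. By (F2) and Lemma \ref{lem.frob}
(i), $\hat{Q}$ is the cokernel of the restriction map
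$\hat{R}^{\vee}\to\hat{I}^{\vee}$. In the bases dual to those of Proposition
\ref{prop.basis} this map has matrix $\diag(t,1,\dots,1)$. Hence
$\hat{Q}\cong T/tT=\hat{S}$. So the $S$-module $Q$ has annihilator zero, and it
is cyclic by Nakayama's lemma.

(iii) By \eqref{eq.sym} with $u=x$, any $\phi\in I^{*}$ is multiplication by
$\phi(x)/x\in K(R)$. Thus $\phi\mapsto\phi(x)/x$ is inverse to the
multiplication map $J\to I^{*}$.

(iv) Apply (ii) and (iii) to $k\to A\to k$. They identify $\m_{A}^{*}$ with a
module $J_{0}$ such that $A\subseteq J_{0}\subseteq K(A)$ and $J_{0}/A\cong k$.
The image of the pairing is the ideal $\m_{A}J_{0}\supseteq\m_{A}$, so it is
$\m_{A}$ or $A$. If it is $A$, then some product $u\gamma$ with $u\in\m_{A}$
and $\gamma\in J_{0}$ is a unit, and we may assume $u\gamma=1$. Then
$v=(v\gamma)u$ for all $v\in\m_{A}$, so $\m_{A}=(u)$ and $A$ is regular.
Conversely, if $A$ is regular and $\m_{A}=(u)$, then $u^{-1}\in J_{0}$ and the
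image is $A$. Finally, the inclusions $\m_{A}J_{0}\subseteq A\subseteq J_{0}$
give $\dim_{k}J_{0}/\m_{A}J_{0}=1+\dim_{k}A/\m_{A}J_{0}$.
\end{proof}

\begin{rem}\label{rem.gen}
In the complete case the proof gives a formula for a generator $\vare\in J$ of
$J/R$. Take the element which corresponds to the functional on $I$ with
$x\mapsto1$ and $e_{i}\mapsto0$ for $i\geq1$. Multiplied by $t$, this
functional is the restriction of $r\mapsto\lambda(fr)$, where $f\in R$ is
determined by $\lambda(f)=1$ and $\lambda(fe_{i})=0$ for $i\geq1$. Hence
$\vare=f/x$.
\end{rem}

\begin{ex}
Let $S$ be complete, $b,c\in\m_{S}$, $R=S[[u,v]]/(uv-bc)$ and $I=(u-b,v-c)$.
Take $x=u+v-b-c$, the basis $1$, $e_{1}=u-b$, and let $\lambda$ be the
coefficient of $e_{1}$. Since $b-v=e_{1}+(b-c-x)$ and $(b-v)e_{1}=bx$, we find
$f=b-v$. So $\vare=(b-v)/x$. It differs by $1$ from the element $(u-c)/x$ used
in \cite[6.5]{ile:14}.
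\end{ex}

\section{Flatness of stabilisation}
Away from the marked points, Knudsen's stabilised curve is locally
$X=\Proj\Sigma$ with $\Sigma=\Sym_{R}I^{*}$; see \cite[\S2]{knu:83} or
\cite[\S7]{ile:14}. We keep the hypotheses of Theorem \ref{thm.main}.

\begin{prop}\label{prop.stab}
The scheme $X$ has the following properties.
\begin{enumerate}
\item[(i)] Its formation commutes with any base change $S\to S'$.
\item[(ii)] The algebra $\Sigma$, and hence $X$, is flat over $S$.
\item[(iii)] The surjection $I^{*}\to I^{*}/R$ defines a section of
$X\to\Spec S$ whose image is an effective Cartier divisor. It passes through a
regular point of the closed fibre.
\item[(iv)] If $A$ is not regular, the fibre of $X\to\Spec R$ over the closed
point is $\mathbb{P}^{1}_{k}$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The ideal of the induced section of $R'=R\ot_{S}S'$ is $I'=I\ot_{S}S'$.
Theorem \ref{thm.main} (i) gives
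$I^{*}\ot_{S}S'\cong\Hom_{R}(I,R')=\Hom_{R'}(I',R')$, and $\Proj\Sym$ commutes
with base change.

(ii) By Theorem \ref{thm.main} (ii) and (iii) we have $I^{*}=R+R\vare$ in
$K(R)$, where for $b\in R$ the product $b\vare$ lies in $R$ if and only if
$b\in I$. The kernel of the surjection $RU\oplus RV\to I^{*}$ with
$U\mapsto1$, $V\mapsto\vare$ is therefore $I\cdot(V-\vare U)$. Hence
\begin{equation*}
\Sigma=R[U,V]/\mathfrak{a},\qquad
\mathfrak{a}=\{\,q\cdot(V-\vare U)\mid q\in I[U,V]\,\},
\end{equation*}
where the products are taken in $K(R)[U,V]$. Suppose $Ug=q\cdot(V-\vare U)$
with $g\in R[U,V]$ and $q\in I[U,V]$. Setting $U=0$ shows that $q=Uq'$ with
$q'\in I[U,V]$, so $g\in\mathfrak{a}$. Thus $U$ is a non-zero divisor in
$\Sigma$. Since $\Sigma/U\Sigma=R[V]/(IV)$, we get exact sequences
\begin{equation*}
0\to\Sigma_{d-1}\xrightarrow{\;U\;}\Sigma_{d}\longrightarrow S\to0
\qquad(d\geq1).
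\end{equation*}
As $\Sigma_{0}=R$ is $S$-flat, so is every $\Sigma_{d}$.

(iii) The surjection defines the closed subscheme
$\Proj(\Sigma/U\Sigma)\cong\Spec S$. It is a Cartier divisor since $U$ is a
non-zero divisor. By (i) and the same statement for $k\to A\to k$, it cuts out
a Cartier divisor isomorphic to $\Spec k$ on the closed fibre. The maximal
ideal of that point is then generated by a non-zero divisor.

(iv) The fibre is $\Proj\Sym_{k}(\m_{A}^{*}\ot_{A}k)$ by (i), and Theorem
\ref{thm.main} (iv) applies.
\end{proof}

\end{document}
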